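# Two-Dimensional Range Maximum Queries in Optimal Space and Constant Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We encode an $m\times n$ array, $2\le m\le n$, in $O(mn\log m)$ bits so that the position of the maximum in any query rectangle can be found in $O(1)$ worst-case time, without access to the array. The encoding can be built in $O(mn\log m)$ expected time. The space is optimal for all $m$ and $n$, and the construction time is optimal for comparison-based algorithms. The result extends to every fixed dimension.

## 1. Introduction

A *range maximum query* (RMQ) asks for the position of the largest entry in an axis-parallel rectangle of an array. An *encoding* must answer such queries without access to the array. Minima and maxima are interchangeable. We break ties by position, so all entries are distinct. Write $N=mn$; logarithms are binary.

The best previous bounds for $2\le m\le n$ are listed below, together with ours.

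| Source | Space in bits | Query time |
|---|---|---|
| Brodal, Davoodi, Rao [3], extending [5] | $\Omega(N\log m)$ | any |
| Brodal, Davoodi, Rao [3] | $O(N\min\{m,\log n\})$ | $O(1)$ |
| Brodal, Brodnik, Davoodi [2] | $O(N\log m)$ | $O(N)$ |
| Gawrychowski, Górkiewicz, Satti [9], for $1\le\kappa\le\log\log n$ | $O(\kappa N(\log m+\log\log n))$ | $O(\log^{1/\kappa}n)$ |
| **This paper** | $O(N\log m)$ | $O(1)$ |

The December 2026 full version of [2] cites [9] and still lists two problems as open. The first is to support efficient queries, ideally in constant time, within $O(N\log m)$ bits. The second is to construct an $O(N\log m)$-bit encoding in $O(N\log m)$ time. We solve the first, and we solve the second with a randomized algorithm.

We use the word RAM with $\Theta(\log N)$-bit words. Input entries are accessed only by comparisons.

**Theorem 1.** For $2\le m\le n$, every $m\times n$ array has an RMQ encoding of $O(N\log m)$ bits with $O(1)$ query time. It can be constructed in $O(N\log m)$ expected time.

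Randomness affects only the construction time. Answers are always correct, and the space and query bounds hold in the worst case. The lower bound of [3] exhibits $2^{\Omega(N\log m)}$ arrays that are pairwise distinguished by queries. Hence any construction needs $\Omega(N\log m)$ expected comparisons.

Theorem 1 follows from a more general statement. Cells $p=(i,a)$ and $q=(j,b)$ with $a\le b$ form a *visible pair* if $p$ is the maximum of row $i$ on columns $[a,b]$ and $q$ is the maximum of row $j$ on the same columns.

**Theorem 2.** For $m\ge2$ and $n\ge1$, every $m\times n$ array has an encoding of $O(N\log m)$ bits that, given a visible pair, returns the larger cell in $O(1)$ time. It can be constructed in $O(N\log m)$ expected time.

**Corollary 3.** Fix $d\ge2$. An array with $N$ cells and sides $n_1\le\dots\le n_d$, where $n_{d-1}\ge2$, has an RMQ encoding of $O(N\log n_{d-1})$ bits with $O(1)$ query time. This space is optimal.

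### Approach and credit

The reduction to visible pairs, and the use of paths in a binary tree over the columns, come from [9]. That paper compares a pair by repeatedly replacing one of its cells. We instead compare two stored ranks.

We cut the rows into segments and treat values as time. The pairs of segments that need detailed comparison form a graph that changes with time. We cover this graph by *patches*, each consisting of $m^{O(1)}$ segments and a time interval. The relevant order inside a patch costs $O(\log m)$ bits per cell.

The difficulty is to have few patches while keeping the average cell in only $O(1)$ of them. Our main tool, Lemma 5, achieves this. It clusters a tree so that each path of a given family meets $O(1)$ clusters in expectation, and so that changing one path changes few clusters.

We borrow several ideas from elsewhere:

- weight updates for sleeping experts [8];
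- sliding-window minimizers [13, 14];
- domino tree decompositions [1, 6];
- local sorting [10];
- precomputed decision trees [12].

We prove the forms of these that we need.

## 2. Standard tools and the reduction

We use two standard structures. For an input of length $L$, each takes $O(L)$ bits, is built in $O(L)$ time, and answers queries in $O(1)$ time:

- a bit vector with rank and select [4, 11];
- a one-dimensional RMQ encoding [7].

**Theorem 2 implies Theorem 1** (following [9]). Store a 1D RMQ encoding of each column. For each interval of rows whose length is a power of two, store a 1D RMQ encoding of its sequence of column maxima. These sequences can be computed by doubling. The total is $O(N\log m)$ bits and time.

A query rectangle is the union of two rectangles that have the same columns as the query and have power-of-two heights. Two 1D queries locate the maximum of each. Both resulting cells are maxima of their own rows on the query columns, so they form a visible pair. Theorem 2 selects the larger. ∎

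## 3. A stable clustering of a tree

Let $T$ be a rooted binary tree with depths $\operatorname{dep}(x)\in[1,H]$, where $H=2^h$ and $h\ge1$. The root has depth 1, and a node counts as its own ancestor. A *path* always runs downward, and its first node is its *top*.

A *$k$-family* $\mathcal F$ is a collection of labelled paths such that each node lies on at most $k$ of them. Different labels may carry the same path. Write $\mathcal F(x)$ for the paths through $x$, and put
$$Q=2kH^{2h+2},\qquad S=HQ.$$

We first define branching probabilities under which every path of the family is reasonably likely.

**Lemma 4.** There is a rule assigning to each $k$-family numbers $\pi(y)\in[0,1]$, one for each non-root node $y$, such that:

- **(a)** the values at the children of any node sum to at most 1;
- **(b)** for each path $P$ of the family, the product of $\pi(y)$ over the non-top nodes of $P$ is at least $2/Q$;
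- **(c)** if one $k$-family is obtained from another by inserting a path, their values differ at no more than $2kH^2$ nodes.

*Proof.* **Anchors.** Let $\operatorname{up}(x)$ be the least depth of the top of a path in $\mathcal F(x)$, or $\operatorname{dep}(x)$ if there is no such path. The *anchor* $a(x)$ is the integer of largest 2-adic valuation in the interval $[\operatorname{up}(x),\operatorname{dep}(x)]$. It is unique, because between two integers of equal valuation lies one of larger valuation. Call a node a *reset* if it is the root or its anchor differs from its parent's.

We claim that each $P\in\mathcal F$ has at most $2h+1$ resets among its non-top nodes.

Let $x,y$ be consecutive nodes of $P$. A path attaining $\operatorname{up}(y)$ starts at least as high as $P$, so it passes through $x$. Thus $\operatorname{up}(x)\le\operatorname{up}(y)$. If $a(y)<a(x)$, both anchors would lie in both intervals, contradicting uniqueness. So anchors are nondecreasing along $P$.

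All intervals along $P$ contain the depth $o$ of its top. An anchor of valuation $j$ is the only multiple of $2^j$ in its interval, so its distance from $o$ is less than $2^j$. This leaves at most two possible anchors for each $j\in[0,h]$, and the claim follows.

**Weights.** For $P\in\mathcal F(x)$, let $c_x(P)$ count the paths in $\mathcal F(x)$ with the same top as $P$. We define weights $\mu_x(P)$ and the values $\pi$ from the root downward. At the root $x$, set $\mu_x(P)=1/c_x(P)$. For a child $y$ of a node $x$, and for $P\in\mathcal F(y)$, set
$$
\pi(y)=\frac1{\operatorname{dep}(x)}\sum_{P'\in\mathcal F(x)\cap\mathcal F(y)}\mu_x(P'),
$$
$$
\mu_y(P)=\begin{cases}
1/c_y(P)&\text{if $y$ is a reset or the top of $P$,}\\
\mu_x(P)/\pi(y)&\text{otherwise.}
\end{cases}
$$

By induction, weights are positive, and paths with the same top have equal weights at each node.

The total weight at a node is at most its depth. At a reset, the total is the number of distinct tops. At a non-reset child $y$ of $x$, the paths continuing from $x$ contribute at most $\operatorname{dep}(x)$, and the paths starting at $y$ contribute at most 1. Since a path continues into at most one child, (a) follows.

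**Proof of (b).** Let $x,y$ be consecutive nodes of $P$. If $y$ is not a reset, then $\pi(y)=\mu_x(P)/\mu_y(P)$. If it is a reset, the $c_y(P)$ paths through $y$ that share the top of $P$ all pass through $x$. Hence
$$\pi(y)\ge\frac{c_y(P)\mu_x(P)}{H}=\frac1H\cdot\frac{\mu_x(P)}{\mu_y(P)}.$$
The weight of $P$ is at least $1/k$ at its top and at most $H$ at its last node. By telescoping, the product in (b) is at least $H^{-(2h+1)}/(kH)=2/Q$.

**Proof of (c).** Let $P^*$ be the inserted path. Call a node *dirty* if it lies on a path of the larger family that meets $P^*$, including $P^*$ itself. There are at most $kH^2$ dirty nodes. It suffices to show that $\pi$ is unchanged at the children of any other node $x$.

The set $\mathcal F(x)$ is unchanged. If it is empty, both families give $\pi=0$ at the children of $x$.

Otherwise, one path through $x$ contains all ancestors of $x$ of depth at least $\operatorname{up}(x)$. None of these ancestors lies on $P^*$, so their path sets and anchors are unchanged. Every higher ancestor has anchor less than $\operatorname{up}(x)\le a(x)$ in both families.

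Consider the maximal stretch of ancestors that ends at $x$ and has constant anchor $a(x)$. By the previous paragraph, it is the same in both families and has the same path sets. It begins at a reset, so these path sets determine $\mu_x$. Thus $\mu_x$, and with it $\pi$ at the children of $x$, is unchanged. ∎

We now turn the probabilities into lengths and cluster by sliding-window minima.

**Lemma 5.** There is a random rule assigning to each $k$-family $\mathcal F$ a map $\operatorname{hub}_{\mathcal F}:T\to T$, using the same random choices for all families, such that:

- **(a)** every node is the hub of at most $S$ nodes;
- **(b)** for each fixed $\mathcal F$ and $P\in\mathcal F$, we have $\mathbb E\,|\operatorname{hub}_{\mathcal F}(P)|\le3$;
- **(c)** if one $k$-family is obtained from another by inserting a path, their maps differ at no more than $2kH^2S$ nodes.

Properties (a) and (c) hold for every outcome of the random choices.

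*Proof.* Let $D=\lceil H\log Q\rceil$. Give each node $z$ the *tickets* $(z,1),\dots,(z,D)$. Choose a uniformly random priority order on all tickets. This is the only random choice.

Given $\mathcal F$, assign length $\ell=D$ to the root, and length
$$\ell(y)=\min\{D,\lceil H\log(1/\pi(y))\rceil\}$$
to every other node. When $\pi(y)=0$, this means $\ell(y)=D$.

For a node $x$, concatenate the lists $(z,1),\dots,(z,\ell(z))$ over its ancestors $z$, from the root down to $x$. The last $D$ tickets form the *window* of $x$. The hub of $x$ is the node owning the minimum-priority ticket in this window.

Say that $x$ *reaches* its ancestor $z$ if the nodes strictly below $z$, down to and including $x$, have total length less than $D$. The window of $x$ contains only tickets of nodes that $x$ reaches, and it is determined by their lengths.

If $x$ reaches $z$, none of the lengths in that sum was truncated at $D$. The product of $\pi$ over the same nodes is therefore at least $2^{-(D-1)/H}>1/Q$. By Lemma 4(a), these products sum to at most 1 over the descendants of $z$ at any fixed depth. So at most $HQ=S$ nodes reach $z$, which proves (a).

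A window can change only if its node previously reached a node whose length changes. Together with Lemma 4(c), this proves (c).

By Lemma 4(b), the non-top nodes of a path $P\in\mathcal F$ have total length at most
$$H\log(Q/2)+H\le D.$$
As we descend $P$, the window therefore slides by at most $D$ positions along a fixed sequence of distinct tickets. A slide by one position changes the minimum only if the first or last of the $D+1$ tickets involved is their minimum. This has probability $2/(D+1)$. The expected number of changes is less than 2, which proves (b). ∎

## 4. Covering the comparisons by patches

Let $n$ and $B<n$ be powers of two. Cut the columns into *blocks* of width $B$. A *segment* $(i,\beta)$ is the part of row $i$ in block $\beta$. There are $V=N/B$ segments.

The *prefix chain* of a segment consists of its cells that are larger than all cells to their left in the segment. The *suffix chain* is defined symmetrically. Values along a chain are monotone in column order. Cells belonging to a chain are *chain cells*. If a visible pair lies in different blocks, its left cell belongs to a suffix chain and its right cell to a prefix chain.

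### 4.1 A graph that changes with time

Write $w(p)$ for the value of cell $p$, and let $\tau_1<\dots<\tau_V$ be the segment maxima. A segment $v$ with maximum $\tau_r$ has *death time* $\delta(v)=r$. It is *alive* at the times $t\le\delta(v)$.

The *time* of a cell is $t(p)=\min\{t:w(p)\le\tau_t\}$. A cell's segment is alive at the cell's time, and $t(p)<t(q)$ implies $w(p)<w(q)$.

Consider segments $u=(i,\beta)$ and $v=(j,\gamma)$ with $\beta<\gamma$. Let $\lambda$ be the largest death time of a segment in row $i$ or $j$ and in a block strictly between $\beta$ and $\gamma$. Put $\lambda=0$ if there is none. Let $\rho=\min\{\delta(u),\delta(v)\}$. The *lifetime* of the pair is
$$L(u,v)=\{t:\lambda<t\le\rho\}.$$

**Lemma 6.** Let $p\in u$ and $q\in v$ form a visible pair. Then the larger cell has time greater than $\lambda$, and $\min\{t(p),t(q)\}\le\rho$. If $L(u,v)$ is empty, the larger cell lies in the segment with the later death time.

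*Proof.* By visibility, the larger cell exceeds every cell of rows $i,j$ in the intervening blocks. This gives the first claim. The second follows from $t(p)\le\delta(u)$ and $t(q)\le\delta(v)$. If the lifetime is empty, the segment of the larger cell has death time greater than $\lambda\ge\rho$, so it is the one that dies later. ∎

Let $G_t$ be the graph on the segments alive at time $t$, with an edge $uv$ whenever $t\in L(u,v)$. Thus two alive segments in different blocks are adjacent exactly when neither of their rows has an alive segment in a block between them. These graphs have three useful properties.

**(G1)** In $G_t$, a segment has at most one neighbour in each row on each side. Such a neighbour must be the nearest alive segment of that row on that side.

**(G2)** At most $2mV$ pairs have nonempty lifetimes. Each such pair is an edge at the death time of one of its endpoints, and that endpoint then has degree at most $2m$.

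**(G3)** Order the segments by block and then by row. Every cut of this order into a prefix and a suffix is crossed by at most $2m^2$ edges of $G_t$.

To see (G3), fix a block boundary. An edge from row $i$ on its left to row $j$ on its right must join the last alive segment of row $i$ before the boundary to the first alive segment of row $j$ after it. So at most $m^2$ edges cross the boundary. An edge crossing a cut inside a block also crosses one of that block's two boundaries.

### 4.2 Covering a fixed graph

The next lemma is a simple form of the domino decompositions of [1, 6].

**Lemma 7.** Suppose the vertices of a graph are ordered so that every prefix–suffix cut is crossed by at most $c\ge1$ edges. In polynomial time one can find vertex sets of size at most $21c^2$ such that each edge lies within some set and each vertex lies in at most two sets.

*Proof.* Degrees are at most $2c$, and the hypothesis passes to induced subgraphs. We prove a stronger claim by induction on the number of vertices: for any set $X$ of at most $3c$ vertices, we can also require each vertex of $X$ to lie in at most one set.

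The empty graph is trivial. Otherwise, enlarge $X$ if necessary so that it is nonempty. It has at most $6c^2$ neighbours. Split the vertices outside $X$ into at most $6c$ consecutive parts, each containing at most $c$ of these neighbours.

For a part $I$, let $X_I$ consist of its vertices with a neighbour outside $I$. At most $c$ of them have a neighbour in $X$, and at most $2c$ have a neighbour in another part. So $|X_I|\le3c$.

Output $X\cup\bigcup_I X_I$, which has size at most $3c+18c^2$. This set covers every edge that is not inside a part. Then apply induction to each part $I$ with the set $X_I$. Vertices of $X$ are used once, and all others at most twice. ∎

### 4.3 Covering the changing graph

A *patch* is a pair $(K,J)$, where $K$ is a nonempty set of segments and $J$ is an interval of times. Its *cells* are the chain cells $p$ that lie in segments of $K$ and satisfy $t(p)\in J$.

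Let $H$ be the least power of two that is at least $1+\log n$. Put $k=4m$, and define $S$ as in Section 3. These parameters do not depend on $B$. They satisfy $kH\le S$ and $\log N\le S$.

**Lemma 8.** There is a collection of patches such that:

- **(i)** for every $t$ and every edge $uv$ of $G_t$, some patch has $u,v\in K$ and $t\in J$;
- **(ii)** every patch has $|K|=O(m^4)$;
- **(iii)** the sum of $|K|$ over all patches is $O(S^4V)$;
- **(iv)** the numbers of cells in the patches sum to at most $12N$.

*Proof.* **Paths.** Let $T$ be the complete binary tree whose leaves are the blocks in order. For a segment $v$ alive at time $t$, define $P_t(v)$ as follows. It contains the leaf of $v$. It contains a proper ancestor $x$ of that leaf if $v$ is the first or last alive segment of its row under the child of $x$ that contains $v$.

A segment that is first or last in a subtree remains so in smaller subtrees containing it. So $P_t(v)$ is a path. Each node lies on at most four paths per row, so these paths form a $k$-family $\mathcal F_t$. The family $\mathcal F_{V+1}$ is empty.

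If $uv$ is an edge of $G_t$, then $P_t(u)$ and $P_t(v)$ both contain the lowest common ancestor of their leaves. Indeed, the left segment is the last alive one of its row under the left child, and the right segment is the first alive one of its row under the right child.

Between times $t$ and $t+1$, one segment dies. Apart from its own path, only the paths of its alive predecessor and successor in its row can change. Thus $\mathcal F_t$ becomes $\mathcal F_{t+1}$ by at most three deletions followed by at most two insertions. All intermediate families are $k$-families.

**Groups.** Apply Lemma 5 to all these families with the same random choices. For each node $z$, define its *group* at time $t$ by
$$\Gamma_t(z)=\{v\text{ alive at time }t:\ z\in\operatorname{hub}_{\mathcal F_t}(P_t(v))\}.$$
By Lemma 5(a), a group has at most $kS$ members. The endpoints of any edge of $G_t$ share a group, because their paths share a node.

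One insertion or deletion can change the group of $z$ only in two ways. Either $z$ is the old or new hub of a node whose hub changes, or $z$ is the hub of a node on the affected path. By Lemma 5(c), at most $4kH^2S+H$ groups change. Hence there are $O(kH^2SV)$ group changes in total.

**Patches.** Consider each node $z$ and each maximal time interval $J$ on which $\Gamma_t(z)$ is a fixed nonempty set $\Gamma$. Every such interval ends with a group change, so there are $O(kH^2SV)$ of them.

Let $t^*=\max J$. All members of $\Gamma$ are alive at $t^*$, and an edge persists as long as both endpoints are alive. Therefore the induced graph $G_{t^*}[\Gamma]$ contains $G_t[\Gamma]$ for every $t\in J$. Apply Lemma 7 to $G_{t^*}[\Gamma]$, using (G3), and make a patch $(K,J)$ from each resulting set $K$.

This gives (i) and (ii). The sets obtained from one interval have total size at most $2kS$. The sum in (iii) is therefore $O(k^2H^2S^2V)=O(S^4V)$.

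Finally, fix a chain cell $p$. The family $\mathcal F_{t(p)}$ depends only on the input. By Lemma 5(b), the segment of $p$ lies in at most three groups at time $t(p)$ in expectation. Each such group puts $p$ in at most two patches. So the expected sum in (iv) is at most $6N$, and (iv) holds with probability at least $1/2$ by Markov's inequality. ∎

## 5. Comparing cells in different blocks

**Proposition 9.** Let $m\ge2$, and let $n\ge2$ be a power of two. There is a power of two $B=B(m,n)$ with
$$\log B=O\bigl(\log m+\log^2(2+\log n)\bigr)\tag{1}$$
such that visible pairs in different blocks of width $B$ can be compared in $O(1)$ time using $O(N\log m)$ bits. The encoding can be built in $O(N\log m)$ expected time.

*Proof.* Let $B$ be the least power of two that is at least $S^C$, where $C\ge6$ is an absolute constant fixed below. Since $S=8mH^{2\log H+3}$, this gives (1). If $B\ge n$, there is nothing to store. Otherwise take the patches of Lemma 8.

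For each segment $u$, mark the nonempty lifetimes of all pairs involving $u$. Also mark the intervals $J$ of all patches with $u\in K$. Cut the time range $[1,V]$ just before and just after every marked interval. Call the resulting intervals the *slots* of $u$.

Every interval marked for $u$ is a union of slots of $u$. In particular, $u$ has the same neighbours at all times of one slot. By (G2) and Lemma 8(iii), there are $O(S^4V)$ slots in total.

**Stored information.** Index the cells of each chain in increasing order of value. We store four components.

1. *Death times.* Store all death times, with a 1D RMQ encoding of those in each row. These give any $L(u,v)$ in constant time.

2. *Chain indices and slots.* For each chain, a bit vector of length $B$ marks its columns. A rank query gives the index of a cell in the chain. A second bit vector is $1^{a_1}01^{a_2}0\cdots$, where $a_r$ counts the cells of the chain whose times lie in the segment's $r$-th slot. A select query converts the index of a cell into its slot number.

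3. *Rank lists.* Consider a patch $(K,J)$ with $U$ cells. Rank these cells by value, and put $g=2|K|$. Each of the $g$ chains of its segments contributes a consecutive range of its cells, with ranks $x_1<\dots<x_r$. Store the first chain index of this range, and store the ranks in Elias–Fano form. That is, store the residues $x_j\bmod g$ explicitly, together with a bit vector of length $r+\lfloor U/g\rfloor$ that has ones at the positions $j+\lfloor x_j/g\rfloor$. One select query and one residue recover any $x_j$.

4. *Slot records.* For each slot $I$ of a segment $u$, store its endpoints and an array indexed by rows. Suppose that during $I$, the segment $u$ has a right neighbour $v$ in row $j$. It is unique by (G1). Choose a patch covering $uv$ at the first time of $I$. Entry $j$ points to two rank lists of this patch: those of the suffix chain of $u$ and the prefix chain of $v$.

Each segment and each rank list also has an $O(\log N)$-bit header holding its parameters and addresses.

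**Queries.** Let $p\in u$ and $q\in v$ be a visible pair, with $u$ in the earlier block. If $L(u,v)$ is empty, answer by Lemma 6.

Otherwise, use component 2 to find the slot $I$ of $u$ containing $t(p)$ and the slot $I'$ of $v$ containing $t(q)$. If these slots are disjoint, the cell in the later one is larger.

Suppose they intersect. The interval $L(u,v)$ is a union of slots for both segments. So each of $I,I'$ lies entirely before, inside, or after it. Since they intersect, the same alternative holds for both. Lemma 6 excludes "before" and "after". Thus $v$ is a right neighbour of $u$ during $I$.

The record of $I$ now supplies a patch $(K,J)$ with $u,v\in K$ and $J\cap I\ne\emptyset$. As $J$ is a union of slots of $u$, it contains $I$, and hence meets $I'$. As it is also a union of slots of $v$, it contains $I'$. Both $p$ and $q$ are therefore cells of this patch. Retrieve their ranks and compare them. Every step takes constant time.

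**Space.** A cell belongs to at most two chains. In a patch with $U$ cells, the residues take $O(U\log m)$ bits by Lemma 8(ii), and the bit vectors have total length at most $3U$. By Lemma 8(iv), this sums to $O(N\log m)$ bits.

Component 2 takes $O(N+S^4V)$ bits. Death times, slot records and headers take
$$O(S^4V\cdot m\log N)=O(S^6N/B)=O(N)$$
bits.

**Construction.** Chains and segment maxima are found in $O(N)$ time. We show next that the patches, slots and choices in the slot records can be computed in time $VS^{O(1)}$, with an exponent independent of $C$. Sorting the segment maxima and ordering the $O(VD)$ tickets fit this bound, since $\log V\le S$ and $D\le S$.

Start from the empty family, for which every node is its own hub. Insert the paths of $\mathcal F_1$, and then perform the at most $5V$ path operations of Lemma 8. Maintain the list of paths through each node. One operation takes $S^{O(1)}$ time, as follows.

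- The lists identify the dirty nodes of Lemma 4.
- The value $\pi$ at each of their children is recomputed along its at most $H$ ancestors.
- The nodes that reach a given node form a subtree of at most $S$ nodes rooted there. Searching these subtrees finds all hubs that can change. We recompute these hubs and update the groups.

Exact arithmetic suffices here. The weights at a reset have a common denominator of at most $k^H$. A non-reset step increases this bound by a factor of at most $kH$. So all weights have $O(H\log(kH))$ bits. The length $\ell(y)$ is the least integer $\ell\ge0$ with $2^\ell\pi(y)^H\ge1$, truncated at $D$.

Component 1 tests adjacency in $G_t$ in constant time. It also finds all neighbours of a segment by $2m$ binary searches. So each application of Lemma 7 takes $S^{O(1)}$ time, and all nonempty lifetimes can be listed as in (G2). Sorting the marked endpoints gives the slots. To choose patches for the records, sweep through each segment's slots while maintaining its current patches, of which there are at most $2H$.

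Fix $C$ large enough that this total of $VS^{O(1)}=(N/B)S^{O(1)}$ is $O(N)$.

Next, merge each chain with the values $\tau_t$ at the right endpoints of its segment's slots. In $O(N)$ time this gives component 2 and the number of cells of every patch. If Lemma 8(iv) fails, restart with a new ticket order. The expected number of attempts is at most two.

Finally, compute the ranks in each patch by merging its $O(m^4)$ sorted chain pieces with a heap. This takes $O(N\log m)$ time in total. ∎

## 6. The number of answer patterns

Repeated use of Proposition 9 will leave very narrow subarrays. When $m$ is small, we handle them by table lookup. This section bounds the length of a table index and the number of comparisons needed to find it.

The first lemma is the local sorting bound of Goddard, Kenyon, King and Schulman [10]. We include a proof for completeness.

**Lemma 10.** Given a graph with $s$ vertices, $E$ edges and distinct vertex values, a randomized algorithm determines the larger endpoint of every edge with $O(s\log(2+E/s))$ expected comparisons.

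*Proof.* Split high-degree vertices into copies, distribute their edges among the copies, and order the copies of one vertex arbitrarily. This gives at most $2s$ vertices whose closed neighbourhoods have size at most $g$, for some $g\ge2$ with $g=O(2+E/s)$.

Sample each vertex independently with probability $1/8$. Recursively solve the problem on the sample, joining two sampled vertices when their distance is at most 4. Closed neighbourhoods in this new graph have size at most $g^4$. The recursion stops at the empty graph.

For each vertex $u$, the sampled vertices within distance 2 of $u$ are now totally ordered. Locate $u$ among them by binary search, with $O(\log g)$ comparisons.

Consider an edge $uv$ with $u<v$. It is now decided by transitivity if some sampled neighbour of $u$ has a value between theirs. If $v$ is the $r$-th smallest of the larger neighbours of $u$, this fails with probability $(7/8)^{r-1}$. Comparing all undecided edges directly therefore costs at most 8 expected comparisons per vertex.

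Level $j$ of the recursion has at most $2s/8^j$ vertices in expectation, and it costs $O(4^j\log g)$ expected comparisons per vertex. The sum is $O(s\log g)$. ∎

The *type* of an array is the list of its visible pairs together with the larger cell of each.

**Lemma 11.** Let $m\ge2$, let $n'$ be a power of two, and put $s=mn'$. A randomized algorithm determines the type of any $m\times n'$ array with $O(s\log m)$ expected comparisons. Consequently, there are $2^{O(s\log m)}$ types.

*Proof.* Let $B$ be the least power of two that is at least $m$. If $n'\le B$, sort all cells. Otherwise use the definitions of Section 4.1 with this block width.

With $O(s)$ comparisons, build a 1D RMQ encoding of every row. This determines which pairs are visible, and it locates the segment maxima.

For each ordered pair of distinct rows $(i,j)$, build a 1D RMQ encoding of their segment maxima in the order
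$$(j,1),(i,1),(j,2),(i,2),\dots.$$
This takes $O(m^2n'/B)=O(s)$ comparisons in total.

Let $u=(i,\beta)$ and $v=(j,\gamma)$ with $\beta<\gamma$. The terms between $u$ and $v$ in this sequence are exactly the segments that define $\lambda$. The lifetime $L(u,v)$ is nonempty exactly when both $u$ and $v$ exceed all these terms, which the encoding determines. If the lifetime is empty, Lemma 6 places the larger cell of any visible pair from $u,v$ in the maximum term of the subsequence from $u$ to $v$. So these visible pairs are decided.

Two distinct cells of one row never form a visible pair. The remaining pairs therefore lie in one block, or in two segments with a nonempty lifetime. Join all pairs of cells of these two kinds. By (G2), the resulting graph has at most
$$smB+2m(s/B)B^2=O(sm^2)$$
edges. Lemma 10 finishes with $O(s\log m)$ expected comparisons.

For the counting claim, choose one array of each type. Some fixed choice of the random bits uses $O(s\log m)$ comparisons on average over these arrays. They reach distinct leaves of the resulting binary decision tree. The logarithm of their number is at most their average depth. ∎

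## 7. Proof of Theorem 2

Pad the array with dummy columns so that $n$ is a power of two. This does not affect visible pairs of original cells. If $n$ is bounded by a constant, sort the array and store all ranks. So assume that $n$ is sufficiently large.

Apply Proposition 9 in three rounds: to the whole array, then separately to each of its blocks, and then separately to each of their blocks. The successive widths are
$$n_0=n,\qquad n_r=\min\{n_{r-1},B(m,n_{r-1})\}.$$
Each round takes $O(N\log m)$ bits and expected time. Pad the encodings within a round to a common length, so that their addresses can be computed by arithmetic. Pointers inside an encoding are relative to its start.

A visible pair is either separated in one of the rounds, where it is answered in constant time, or lies in one final subarray of width $n_3$.

Write $\log^{(r)}$ for the $r$-fold logarithm. We have $\log^2(a+b)=O(\log^2a+\log^2b)$ for $a,b\ge2$, and $\log^2(2+\log m)=O(\log m)$. Hence (1) gives
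$$\log n_r=O\bigl(\log m+(\log^{(r+1)}n)^2\bigr)\qquad(r=1,2,3).$$
The size $s=mn_3$ of a final subarray therefore satisfies
$$\log s=O\bigl(\log m+(\log^{(4)}n)^2\bigr).$$

**Case 1: $\log m\ge(\log^{(4)}n)^2$.** Then $\log s=O(\log m)$. Sort each final subarray and store the rank of every cell within it. This takes $O(N\log m)$ bits and time, and it answers the remaining comparisons in constant time.

**Case 2: $\log m<(\log^{(4)}n)^2$.** Then $\log s=o(\log^{(3)}n)$, so $s^2=o(\log\log n)$.

Enumerate all $s!$ orderings of a final subarray, and build a table of the answers for each type. This takes $o(n)$ bits and time, and the table is included in the encoding. For each final subarray, store the index of its type. By Lemma 11, an index has $O(s\log m)$ bits. It fits in a word, and the indices total $O(N\log m)$ bits. A query is one table lookup.

It remains to compute the indices quickly. Regard the algorithm of Lemma 11 as a distribution over correct decision trees. By skipping repeated comparisons, we may assume that each tree has depth at most $s^2$.

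Sample $s^6$ trees independently. By Hoeffding's inequality, on a fixed input their average cost exceeds its expectation by more than 1 with probability at most $e^{-2s^2}<1/s!$. So some list of $s^6$ correct trees has average cost $O(s\log m)$ on every input.

By exhaustive search, find a list of $s^6$ correct trees of depth at most $s^2$ that minimizes the worst-input average cost. Label the leaves with type indices. This takes $2^{2^{O(s^2)}}=o(n)$ time. Then run a random tree from the list on each final subarray. This finds all indices in $O(N\log m)$ expected time.

This completes the proof of Theorem 2, and hence of Theorem 1. ∎

## 8. Proof of Corollary 3

We use the theorem of Yuan and Atallah [15]. In any fixed dimension, an array of $m$ entries can be preprocessed in $O(m)$ time into $O(m)$ words of $O(\log m)$ bits, so that an RMQ takes $O(1)$ time with access to the entries.

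Put $m=n_1\cdots n_{d-1}$ and $n=n_d$. Then $\log m=\Theta(\log n_{d-1})$. Regard the input as an $m\times n$ array whose rows are indexed by the first $d-1$ coordinates, and store the encoding of Theorem 2.

Each column is a $(d-1)$-dimensional array. Store the ranks of its entries within the column, together with a Yuan–Atallah structure on these ranks. This takes $O(N\log m)$ bits overall.

Cut each of the first $d-1$ axes into pieces of length $b=\lceil\log m\rceil$, allowing a shorter last piece. Call an interval *canonical* if its length is a power of two not exceeding $b$, or if it is the union of a power-of-two number of consecutive pieces. Axis $i$ has $O(n_i(1+\log b))$ canonical intervals. Every interval is the union of at most six canonical ones, which can be found in constant time.

There are $O(m(1+\log b)^{d-1})=O(m\log m)$ products of canonical intervals. For each product, store a 1D RMQ encoding of the sequence of its maxima in the $n$ columns. This takes another $O(N\log m)$ bits.

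A query box is the union of at most $6^{d-1}$ such products, all taken over the same column interval. One 1D query and one column query locate the maximum of each. Every candidate is the maximum of its own row on that column interval, so any two candidates form a visible pair. Theorem 2 selects the largest in constant time.

For optimality, partition the array into $N/(n_{d-1}n_d)$ slices of size $n_{d-1}\times n_d$. These can be filled and queried independently. Applying the counting bound of [3] to every slice gives $\Omega(N\log n_{d-1})$ bits. ∎
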